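\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\rcp}{\mathrm{rcp}}
\newcommand{\rqd}{\mathrm{rqd}}
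\newcommand{\hqd}{\mathrm{hqd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}

\title[Generic entropy without classification]{Generic Brown--Voiculescu entropy without classification, and the failure of a variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We return to the two main theorems of Jacelon and Neagu's article \emph{Brown--Voiculescu entropy revisited}. One says that infinite entropy is generic among endomorphisms and automorphisms of certain classifiable $\Cs$-algebras. We give a short proof that uses no classification theory and no topological dynamics, and that applies to every simple, separable, unital, infinite-dimensional $\Cs$-algebra. The other, a variational type principle involving quasidiagonal traces, is false as stated. We give a counterexample and prove the parts of the statement that survive.
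\end{abstract}

\maketitle

\section*{Introduction}

The topological entropy of a continuous map records how quickly the cost of describing its orbits grows with their length. In the noncommutative theory of Voiculescu \cite{Voiculescu95} and Brown \cite{Brown99}, this cost is the rank of a finite-dimensional $\Cs$-algebra through which an orbit segment approximately factors by completely positive maps. We write $\h$ for the resulting invariant. Jacelon and Neagu \cite{JN} introduced coloured variants $\h_\nuc$ and $\h_\dr$, modelled on nuclear dimension and decomposition rank, and a quasidiagonal entropy $\hqd_\tau$ attached to a trace $\tau$ (see Definition~\ref{defn: Entropy}). Their article has two main theorems. We show that the first is false, so that no proof of it at full strength can be given, and we give a simpler proof of the second in a stronger form.

The first, \cite[Theorem A]{JN}, concerns a simple, separable, unital, nuclear, $\Z$-stable $\Cs$-algebra $A$ that satisfies the universal coefficient theorem (UCT), has finitely many extremal traces and is not AF. It asserts that every endomorphism $\alpha$ of $A$ satisfies
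\begin{equation}\label{eq: VP}
\h_\dr(\alpha)=\sup_{\tau\in\partial_eT(A)}\hqd_\tau(\alpha)=\sup_{\tau\in T(A)}\hqd_\tau(\alpha).\tag{$*$}
\end{equation}
The second equality is correct, as is the inequality $\geq$ in the first (see Proposition~\ref{prop: Survives}). The remaining inequality fails.

\begin{thmintro}\label{thm: MainA}
There is a simple, separable, unital, nuclear, $\Z$-stable $\Cs$-algebra $A$ that satisfies the UCT, has a unique trace $\tau$ and is not AF, together with an inner automorphism $\alpha$ of $A$, such that
\[
\hqd_\tau(\alpha)=0\quad\text{and}\quad\h_\dr(\alpha)=\h(\alpha)=\infty.
\]
\end{thmintro}

The algebra is one of Orfanos's generalised Bunce--Deddens algebras \cite{Orfanos10}, tensored with a UHF-algebra. The mechanism is that a finite-dimensional representation of an invariant subalgebra is multiplicative along entire orbits, however large the entropy on that subalgebra may be.

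The second main theorem of \cite{JN} is about typical behaviour. Kerr \cite{Kerr07} constructed a simple AF-algebra whose generic automorphism has infinite entropy, and infinite entropy is a dense property for unital $\Z$-stable algebras \cite{KerrLi05,Kerr07}. In \cite[Theorem B]{JN}, genericity is obtained for classifiable algebras whose extremal traces form a compact manifold and whose $K_0$-group has a unique state. That proof, the only one known to us, starts from Yano's generic horseshoes on manifolds \cite{Yano80}. It lifts them to the algebra by \cite{Jacelon22}, which rests on the classification of $^*$-homomorphisms \cite{CGSTW23}, and then applies Kerr's lower bound from the local theory of Banach spaces \cite{Kerr04}. We avoid all of these tools, and with them the hypotheses on nuclear dimension, the UCT, traces and $K$-theory.

\begin{thmintro}\label{thm: MainB}
Let $A$ be a simple, separable, unital, infinite-dimensional $\Cs$-algebra. Let $\cS$ be either $\Aut(A)$, or a point-norm closed set of unital endomorphisms of $A$ such that $\Ad_w\circ\alpha\in\cS$ for all $\alpha\in\cS$ and all unitaries $w\in A$. Then $\h_\dr=\h_\nuc=\h=\infty$ on a dense $G_\delta$ subset of $\cS$.
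\end{thmintro}

This contains \cite[Theorem B]{JN} (see Corollary~\ref{cor: JN}). It also covers $\Z$, the UHF-algebras and the Cuntz algebras, which have no tracial dynamics to lift.

The idea is that two unitaries can already be arbitrarily expensive to approximate, because the full group algebra $\Cs(\mathbb{F}_2)$ is not exact. We fix a suitable unitary $u\in A$. For large $n$, any unital endomorphism has small perturbations $\beta$ for which the pair $(u,\beta^n(u))$ imitates the generators of $\Cs(\mathbb{F}_2)$ in an irreducible representation. The rank needed at time $n$ can thus be made as large as we like while $n$ stays fixed, and Baire's theorem finishes the proof. Beyond textbook facts such as Kaplansky's density theorem, we use only Voiculescu's Weyl--von Neumann theorem and the nonexactness of $\Cs(\mathbb{F}_2)$. No result of \cite{JN} is used.

Our perturbation technique descends from the work of Futamura, Kataoka and Kishimoto \cite{FKK01} and Kishimoto, Ozawa and Sakai \cite{KOS03} on homogeneity of pure states; see also \cite{Kishimoto03} for endomorphisms. Other borrowed devices are credited where they occur.

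\subsection*{Organisation}
Section~\ref{sect: Prelim} fixes the definitions and states the two classical theorems just mentioned. Section~\ref{sect: VarPr} contains Theorem~\ref{thm: MainA} and the valid parts of \eqref{eq: VP}. The proof of Theorem~\ref{thm: MainB} occupies Sections~\ref{sect: Perturb} and~\ref{sect: Generic}, which do not depend on Section~\ref{sect: VarPr}. Two questions are posed in Section~\ref{sect: Questions}.

\section{Preliminaries}\label{sect: Prelim}

\subsection{Notation}
Let $A$ be a unital $\Cs$-algebra.
\begin{itemize}
\item The abbreviations cpc and ucp mean completely positive contractive and unital completely positive. A completely positive map has \emph{order zero} if it preserves orthogonality of positive elements.
\item Traces are tracial states. They form the set $T(A)$, with extreme boundary $\partial_eT(A)$. The trace of a matrix algebra $\M_r$ is denoted by $\tr$.
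\item $\End_1(A)$ is the set of unital endomorphisms of $A$. Both it and $\Aut(A)$ carry the point-norm topology, in which they are Polish if $A$ is separable.
\item $\cU(A)$ is the unitary group of $A$, and $\Ad_w(a)=waw^*$. The \emph{unitary orbit} of $\alpha\in\End_1(A)$ is $[\alpha]=\{\Ad_w\circ\alpha\mid w\in\cU(A)\}$.
\item For $\cG\subseteq A$ finite, $d_\cG(\alpha,\beta)=\max_{a\in\cG}\|\alpha(a)-\beta(a)\|$.
\item $\cU(H)$ is the unitary group of a separable Hilbert space $H$. The weak and strong operator topologies agree on $\cU(H)$ and make it a Polish group. Limits and neighbourhoods in $\cU(H)$ refer to this topology.
\end{itemize}

\subsection{Approximation entropies}
The \emph{rank} of a finite-dimensional $\Cs$-algebra is the sum of the sizes of its matrix summands.

\begin{defn}[\cite{Voiculescu95,Brown99,JN}]\label{defn: Entropy}
Let $A\subseteq\cB(H)$ be a unital $\Cs$-algebra, $\cF\subseteq A$ be finite and $\eps>0$. Each quantity below is the least rank of a finite-dimensional $\Cs$-algebra $F$ admitting a cpc map $\psi\colon A\to F$ and the additional data listed. It is $\infty$ if there is no such $F$.
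\begin{enumerate}
\item For $\rcp(\cF,\eps)$: a cpc map $\varphi\colon F\to\cB(H)$ with $\|\varphi\psi(a)-a\|\leq\eps$ for $a\in\cF$.
\item For $r_\nuc(d,\cF,\eps)$: a decomposition $F=F^{(0)}\oplus\dots\oplus F^{(d)}$ and a linear map $\varphi\colon F\to A$, cpc and order zero on each $F^{(i)}$, with $\|\varphi\psi(a)-a\|\leq\eps$ for $a\in\cF$. For $r_\dr(d,\cF,\eps)$, the map $\varphi$ must also be contractive.
\item For $\rqd_\tau(\cF,\eps)$, where $\tau\in T(A)$: a trace $\tau_F$ on $F$, subject to
\[
\|\psi(ab)-\psi(a)\psi(b)\|\leq\eps\quad\text{and}\quad|\tau_F(\psi(a))-\tau(a)|\leq\eps,\qquad a,b\in\cF.
\]
\end{enumerate}
Given an endomorphism $\alpha$ of $A$, put $\cF^\alpha_n=\bigcup_{j=0}^{n-1}\alpha^j(\cF)$ and
\[
\h(\alpha)=\sup_{\cF,\eps}\ \limsup_{n\to\infty}\frac1n\log\rcp(\cF^\alpha_n,\eps).
\]
The same formula with $r_\nuc$, $r_\dr$ or $\rqd_\tau$ defines $\h_\nuc(\alpha)$, $\h_\dr(\alpha)$ or $\hqd_\tau(\alpha)$. In the first two cases $d$ is, respectively, the nuclear dimension or the decomposition rank of $A$, and the entropy is $\infty$ if $d=\infty$.
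\end{defn}

By rescaling, it is enough to let $\cF$ range over finite sets of contractions. The number $\rcp(\cF,\eps)$ does not depend on the faithful representation, by Arveson's extension theorem. For nuclear $A$, the map $\varphi$ in (i) is required in \cite{JN} to take values in $A$. This can only increase $\rcp$, so our lower bounds hold under either convention.

We include a quick proof of the comparison that we need (cf.\ \cite[Proposition 2.3]{JN}).

\begin{lemma}\label{lemma: Compare}
Every endomorphism $\alpha$ of a unital $\Cs$-algebra satisfies $\h(\alpha)\leq\h_\nuc(\alpha)$ and $\h(\alpha)\leq\h_\dr(\alpha)$.
\end{lemma}

\begin{proof}
Let $\cF$ be a finite set of contractions containing $1$, and let $(F,\psi,\varphi)$ be as in Definition~\ref{defn: Entropy}(ii). After cutting $F$ down by the support of $e=\psi(1)$, we may assume that $e$ is invertible. The maps $e^{-1/2}\psi(\cdot)e^{-1/2}$ and $(1+\eps)^{-1}\varphi(e^{1/2}\cdot e^{1/2})$ are cpc, with composition $(1+\eps)^{-1}\varphi\psi$. Hence $\rcp(\cF,2\eps)\leq r_\nuc(d,\cF,\eps)\leq r_\dr(d,\cF,\eps)$ for every $d$. Now apply this to the sets $\cF^\alpha_n$.
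\end{proof}

\subsection{Two classical theorems}

\begin{theorem}[{Voiculescu \cite{Voiculescu76}; see \cite[Section 1.7]{BrownOzawa08}}]\label{thm: Voiculescu}
Let $\pi_1,\pi_2$ be faithful unital representations of a separable unital $\Cs$-algebra $A$ on separable Hilbert spaces $H_1,H_2$, whose ranges contain no nonzero compact operator. For every finite $\cG\subseteq A$ and $\delta>0$, there is a unitary $V\colon H_1\to H_2$ with $d_\cG(\Ad_V\circ\pi_1,\pi_2)<\delta$.
\end{theorem}

If $A$ is simple and infinite dimensional, then every unital representation is faithful and has no nonzero compact operator in its range.

\begin{theorem}[{Wassermann \cite{Wassermann76}; see \cite[Section 3.7]{BrownOzawa08}}]\label{thm: Wassermann}
The full group $\Cs$-algebra $\Cs(\mathbb{F}_2)$ is not exact. That is, no faithful representation of it is a point-norm limit of compositions of cpc maps through finite-dimensional $\Cs$-algebras.
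\end{theorem}

\section{The variational type principle}\label{sect: VarPr}

In this section, we determine which parts of \eqref{eq: VP} hold. We begin with the construction of the counterexample.

Let $\Gamma=\zz\wr\zz=(\bigoplus_\zz\zz)\rtimes\zz$. Write $t$ for the generator of the acting copy of $\zz$, and $\chi\colon\Gamma\to\zz$ for the quotient map, so that $\chi(t)=1$. The group $\Gamma$ is solvable, hence amenable. The kernels of its natural maps onto the finite groups $Q_m=(\zz/2^m\zz)\wr(\zz/2^m\zz)$ decrease and have trivial intersection. Let $\Gamma$ act by left translation on the compact group $X=\varprojlim Q_m$, and set
\[
A=(C(X)\rtimes\Gamma)\otimes\M_{2^\infty},\qquad v=\lambda_t\otimes1,\qquad\alpha=\Ad_v,
\]
where $\lambda_g$, $g\in\Gamma$, are the canonical unitaries of the crossed product.

\begin{proof}[Proof of Theorem~\ref{thm: MainA}]
The action on $X$ is free and minimal, and Haar measure $\mu$ is its only invariant probability measure. The crossed product is therefore simple, separable, unital and nuclear, with a unique trace \cite[Corollary 7 and Theorem 12]{Orfanos10}. It satisfies the UCT, as does the $\Cs$-algebra of any second countable amenable Hausdorff \'etale groupoid \cite{Tu99}. All of these properties pass to $A$, which is $\Z$-stable because $\M_{2^\infty}$ is \cite{JiangSu99}. The trace of $A$ is given by
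\[
\tau(f\lambda_g\otimes y)=\delta_{g,e}\,\tr(y)\int_Xf\,d\mu.
\]

The subalgebras $A_m=(C(Q_m)\rtimes\Gamma)\otimes\M_{2^m}$ increase, contain $v$ and have dense union in $A$. Full and reduced crossed products by $\Gamma$ agree. So for $l\geq m$ and $z\in\T$ there is a unital representation $\pi_{l,z}$ of $A_m$ on $\ell^2(Q_l)\otimes\cc^{2^m}$ in which $C(Q_m)$ acts by multiplication, $\lambda_g$ acts as $z^{\chi(g)}$ times left translation, and $\M_{2^m}$ acts on the second factor. If $g\neq e$, then translation by $g$ has no fixed point in $Q_l$ once $l$ is large. Checking on the elements $f\lambda_g\otimes y$, we find that
\begin{equation}\label{eq: Traces}
\lim_{l\to\infty}\tr(\pi_{l,1}(a))=\tau(a),\qquad a\in A_m.
\end{equation}

Suppose that $A$ were AF. Then $\cU(A)$ would be connected, so $v$ would be a product of exponentials $e^{ih}$ with $h=h^*\in A$. Approximating the exponents, we see that $v$ would be homotopic to $1$ in $\cU(A_m)$ for some $m$. However, $(\pi_{m,z})_{z\in\T}$ defines a unital $^*$-homomorphism $A_m\to C(\T,\M_s)$, where $s=2^m|Q_m|$, and $\det\pi_{m,z}(v)=\pm z^s$ has nonzero winding number. Thus $A$ is not AF.

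On the invariant subalgebra $\Cs(\bigoplus_\zz\zz)\otimes1\cong C(\T^\zz)$, the automorphism $\alpha$ is induced by the shift of $\T^\zz$. This shift has infinite topological entropy, as it contains the full shift on every finite alphabet. Now $\h$ agrees with topological entropy for homeomorphisms of compact metric spaces \cite[Proposition 4.8]{Voiculescu95}, and does not increase on restriction to an invariant subalgebra \cite[Proposition 2.1]{Brown99}. Hence $\h(\alpha)=\infty$, and $\h_\dr(\alpha)=\infty$ by Lemma~\ref{lemma: Compare}.

Finally, let $\cF\subseteq A$ be a finite set of contractions and $\eps>0$. Choose $m$ and, for each $a\in\cF$, a contraction $a'\in A_m$ with $\|a-a'\|\leq\eps/4$. By \eqref{eq: Traces}, there is a unital $^*$-homomorphism $\pi\colon A_m\to\M_r$ with $|\tr(\pi(a'))-\tau(a')|\leq\eps/4$ for $a\in\cF$. Extend it by Arveson's theorem to a ucp map $\psi\colon A\to\M_r$.

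Take $x=\alpha^i(a)$ and $y=\alpha^j(b)$, with $a,b\in\cF$ and $i,j\geq0$ arbitrary. They are within $\eps/4$ of the contractions $x'=\alpha^i(a')$ and $y'=\alpha^j(b')$, which lie in $A_m$ because $v$ does. Since $\psi(x'y')=\psi(x')\psi(y')$, we get
\[
\|\psi(xy)-\psi(x)\psi(y)\|\leq\eps.
\]
Both $\tr\circ\pi$ and $\tau|_{A_m}$ are traces on $A_m$, so they are invariant under $\Ad_v$. Therefore
\[
|\tr(\psi(x))-\tau(x)|\leq\eps/2+|\tr(\pi(a'))-\tau(a')|\leq\eps.
\]
This shows that $\rqd_\tau(\cF^\alpha_n,\eps)\leq r$ for all $n$, whence $\hqd_\tau(\alpha)=0$.
\end{proof}

\begin{rmk}
The gap in the proof of \eqref{eq: VP} given in \cite[Theorem 5.5]{JN} lies in the order of quantifiers. With $\tau_1,\dots,\tau_m$ the extremal traces and $(\cG_k)$ an increasing sequence of finite sets with dense union, that proof arrives at
\[
r_\dr(1,\cF^\alpha_n,2\eps)\leq2m\max_i\rqd_{\tau_i}((\cG_k)^\alpha_n,1/k),
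\]
and then lets $n\to\infty$ with $k$ fixed. But $k$ is supplied by a uniqueness theorem after $n$ has been chosen. In our example, the right-hand side is bounded in $n$ for each $k$, while the left-hand side is unbounded for suitable $\cF$ and $\eps$. So $k$ cannot be chosen independently of $n$.
\end{rmk}

The rest of \eqref{eq: VP} is true, and needs no regularity hypotheses. For the inequality we discard small matrix summands, a device from \cite[Proposition 5.1]{KirchbergWinter04} that also underlies \cite[Proposition 5.3]{JN}.

\begin{prop}\label{prop: Survives}
Let $\alpha$ be an endomorphism of a unital $\Cs$-algebra $A$. Then $\hqd_\tau(\alpha)\leq\h_\dr(\alpha)$ for every $\tau\in T(A)$. If $\partial_eT(A)$ is finite, then the two suprema in \eqref{eq: VP} are equal.
\end{prop}

\begin{proof}
For the first claim, we may assume that $A$ has finite decomposition rank $d$. Let $\cF$ be a finite set of contractions and put $\widetilde\cF=\{1\}\cup\{a,a^*a,aa^*\mid a\in\cF\}$. Given $0<\eps<1$, choose $\delta>0$ so that $3\delta\leq\eps$ and $\gamma:=\delta^2+(d+1)\delta\leq\eps/2$. Let $(F,\psi,\varphi)$ attain $r_\dr(d,\widetilde\cF,\delta^2)$. For $a\in\cF\cup\cF^*$, the Schwarz inequality shows that $D(a)=\psi(a^*a)-\psi(a)^*\psi(a)$ is positive and that
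\[
0\leq\varphi(D(a))\leq\varphi\psi(a^*a)-\varphi\psi(a)^*\varphi\psi(a)\leq3\delta^2.
\]
On a matrix summand of $F$ with unit $e$, the structure theorem for order zero maps \cite{WinterZacharias09} shows that $\|\varphi(x)\|=\|\varphi(e)\|\|x\|$ and that $\tau\circ\varphi$ is tracial. Let $p$ be the sum of those $e$ with $\|\varphi(e)\|\geq\delta$. Then $\|pD(a)\|\leq3\delta$. Also $\|\varphi(1-p)\|\leq(d+1)\delta$, since distinct summands of one $F^{(i)}$ have orthogonal images. By the Cauchy--Schwarz inequality, $\psi'=p\psi(\cdot)$ satisfies
\[
\|\psi'(ab)-\psi'(a)\psi'(b)\|\leq\|pD(a^*)\|^{1/2}\|pD(b)\|^{1/2}\leq\eps,\qquad a,b\in\cF.
\]
The positive tracial functional $\sigma=\tau\circ\varphi|_{pF}$ satisfies $|\sigma\psi'(a)-\tau(a)|\leq\gamma$ on $\cF\cup\{1\}$. Thus $1-\gamma\leq\|\sigma\|\leq1$, and after normalising $\sigma$ the error is at most $2\gamma\leq\eps$. Hence $\rqd_\tau(\cF,\eps)\leq r_\dr(d,\widetilde\cF,\delta^2)$. As $\delta$ does not depend on $\cF$, this gives $\rqd_\tau(\cF^\alpha_n,\eps)\leq r_\dr(d,(\widetilde\cF)^\alpha_n,\delta^2)$ for all $n$, and the first claim follows.

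If $\partial_eT(A)=\{\tau_1,\dots,\tau_m\}$, then each trace $\tau$ is a convex combination of the $\tau_i$. A direct sum of approximations for the $\tau_i$, with the correspondingly weighted trace, shows that $\rqd_\tau\leq\sum_i\rqd_{\tau_i}$. So $\hqd_\tau(\alpha)\leq\max_i\hqd_{\tau_i}(\alpha)$.
\end{proof}

\section{Perturbations of endomorphisms}\label{sect: Perturb}

In this section and the next, $A$ is a simple, separable, unital, infinite-dimensional $\Cs$-algebra. We fix an irreducible representation and regard $A$ as a subalgebra of $\cB(H)$. Then $H$ is separable and infinite dimensional, $A''=\cB(H)$, and $A$ contains no nonzero compact operator. Theorem~\ref{thm: Voiculescu} says in particular that every $\alpha\in\End_1(A)$ is a point-norm limit of maps $\Ad_V|_A$ with $V\in\cU(H)$.

Our goal is Proposition~\ref{prop: Steer}, by which a small perturbation of $\alpha$ can steer a high power of $\alpha$ towards any prescribed $\Ad_Z$. The first lemma lets us work with matrices over $\cB(H)$.

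\begin{lemma}\label{lemma: Matrices}
For each $n\in\N$, there are $^*$-isomorphisms $\Phi_k\colon\cB(H)\otimes\M_n\to\cB(H)$, $k\in\N$, such that for all $X=(X_{ij})\in\cB(H)\otimes\M_n$ and $a,b\in A$,
\begin{enumerate}
\item $\Phi_k(X)\to X_{11}$ in the weak operator topology;
\item $\|\Phi_k(X)a-b\Phi_k(X)\|\to\|X(a\otimes1)-(b\otimes1)X\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{thm: Voiculescu} gives unitaries $R_k\colon H\to H\otimes\ell^2$ with $\|R_kaR_k^*-a\otimes1\|\to0$ for all $a\in A$. For $m\in\N$, choose a unitary $T_m\colon\ell^2\to\ell^2\otimes\cc^n$ with $T_me_i=e_i\otimes e_1$ for $i\leq m$, and put
\[
J_{k,m}=(R_k^*\otimes1)(1\otimes T_m)R_k\colon H\to H\otimes\cc^n.
\]
Then $\|J_{k,m}aJ_{k,m}^*-a\otimes1\|\leq2\|R_kaR_k^*-a\otimes1\|$ for all $m$. For fixed $k$ and $\xi\in H$, we have $J_{k,m}\xi\to\xi\otimes e_1$ as $m\to\infty$. Since $H$ is separable, we can choose $J_k=J_{k,m(k)}$ with $J_k\xi\to\xi\otimes e_1$ for every $\xi$. Set $\Phi_k(X)=J_k^*XJ_k$. Then (i) holds, and (ii) follows from $\|\Phi_k(a\otimes1)-a\|\to0$.
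\end{proof}

Next comes a version of Kaplansky's density theorem with control of commutators. Related statements are proved by averaging in \cite{KOS03} and \cite[Section 3]{CSSWW12}. We use instead the convexity argument familiar from quasicentral approximate units \cite{Arveson77}.

\begin{lemma}\label{lemma: Kaplansky}
Let $\cG\subseteq A$ be finite, and let $W\in\cU(H)$ satisfy $\|[W,b]\|<\delta$ for $b\in\cG$. Then every neighbourhood of $W$ contains some $w\in\cU(A)$ with $\|[w,b]\|<2\delta$ for $b\in\cG$.
\end{lemma}

\begin{proof}
Suppose first that $W=W^*$. In this case we obtain the better bound $\pi\delta/2$. The irreducible representation splits off a direct summand, $A^{**}=\cB(H)\oplus M$, and $\widetilde W=(W,0)$ satisfies $\|[\widetilde W,b]\|<\delta$ for $b\in\cG$. Fix a convex strong neighbourhood of $W$ in $\cB(H)$, and let $C$ be the set of self-adjoint contractions of $A$ lying in it. By Kaplansky's theorem in $A^{**}$, the element $\widetilde W$ is in the weak$^*$ closure of $C$.

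We claim that the convex set $\{([h,b])_{b\in\cG}\mid h\in C\}$ meets the open ball of radius $\delta$ about $0$ in the $\Cs$-algebra $\bigoplus_{\cG}A$. If not, the Hahn--Banach theorem gives a functional of norm one whose real part is at least $\delta$ on this set. By weak$^*$ continuity, its real part is then at least $\delta$ at $([\widetilde W,b])_{b\in\cG}$, an element of norm less than $\delta$. This is impossible.

So $W$ is a strong limit of self-adjoint contractions $h\in A$ with $\|[h,b]\|<\delta$ for $b\in\cG$. The unitaries $w=e^{i\pi(1-h)/2}$ converge strongly to $e^{i\pi(1-W)/2}=W$, and $\|[w,b]\|\leq\frac\pi2\|[h,b]\|<\pi\delta/2$.

For general $W$, apply Lemma~\ref{lemma: Matrices} with $n=2$ and consider the self-adjoint unitaries
\[
S_k=\Phi_k\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad S_k'=\Phi_k\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $S_kS_k'=\Phi_k(\mathrm{diag}(W,W^*))\to W$. Since $\|[W^*,b]\|=\|[W,b]\|$, for large $k$ we have $\|[S_k,b]\|<\delta$ and $\|[S_k',b]\|<\delta/4$ for $b\in\cG$. Approximate $S_k$ and $S_k'$ using the first case and multiply. The commutators of the product are smaller than $\frac\pi2(\delta+\frac\delta4)<2\delta$.
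\end{proof}

An iteration in the style of \cite[Section 2]{KOS03} now turns approximate implementation into exact implementation, which has the advantage of passing to powers.

\begin{lemma}\label{lemma: Exact}
Let $\alpha\in\End_1(A)$, let $\cG\subseteq A$ be finite, and let $V\in\cU(H)$ satisfy $d_\cG(\Ad_V,\alpha)<\delta$. Then every neighbourhood of $V$ contains a unitary $U$ such that $\beta=\Ad_U|_A$ is an endomorphism of $A$, lies in the closure of $[\alpha]$, and satisfies $d_\cG(\alpha,\beta)<3\delta$.
\end{lemma}

\begin{proof}
Fix a complete compatible metric $\rho$ on $\cU(H)$ and $\eta>0$. Choose finite sets $\cG=\cG_0\subseteq\cG_1\subseteq\cdots$ with dense union in $A$, and put $\delta_k=4^{-k}\delta$. Starting from $\alpha_0=\alpha$ and $V_0=V$, we construct $\alpha_k\in[\alpha]$ and $V_k\in\cU(H)$ with
\begin{equation}\label{eq: Induction}
d_{\cG_k}(\Ad_{V_k},\alpha_k)<\delta_k,\quad d_{\cG_k}(\alpha_k,\alpha_{k+1})<2\delta_k,\quad\rho(V_k,V_{k+1})<2^{-k-1}\eta.
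\end{equation}

Suppose that $\alpha_k$ and $V_k$ satisfy the first inequality. By Theorem~\ref{thm: Voiculescu}, there is $V'\in\cU(H)$ with
\[
d_{\cG_{k+1}}(\Ad_{V'},\alpha_k)<\min\{\delta_{k+1},\ \delta_k-d_{\cG_k}(\Ad_{V_k},\alpha_k)\}.
\]
Then $W=V_kV'^*$ satisfies $\|[W,\alpha_k(a)]\|<\delta_k$ for $a\in\cG_k$. Lemma~\ref{lemma: Kaplansky} provides $w\in\cU(A)$ with $\|[w,\alpha_k(a)]\|<2\delta_k$ for $a\in\cG_k$, so close to $W$ that $\rho(V_k,wV')<2^{-k-1}\eta$. Put $\alpha_{k+1}=\Ad_w\circ\alpha_k$ and $V_{k+1}=wV'$. The last two inequalities of \eqref{eq: Induction} hold at $k$, and the first holds at $k+1$.

By \eqref{eq: Induction}, the $\alpha_k$ converge pointwise to some $\beta\in\End_1(A)$ with $d_\cG(\alpha,\beta)\leq2\sum_k\delta_k<3\delta$, and the $V_k$ converge to some $U\in\cU(H)$ with $\rho(U,V)\leq\eta$. For $a\in\bigcup_k\cG_k$, the operators $V_kaV_k^*$ converge strongly to $UaU^*$ and in norm to $\beta(a)$. Hence $\beta=\Ad_U|_A$.
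\end{proof}

It remains to choose $V$. We spread a large correction over $n$ small steps around a cycle, as in the usual Rokhlin tower arguments (see, for example, \cite{HermanOcneanu84}). Here the tower comes from Lemma~\ref{lemma: Matrices}, so nothing is required of $\alpha$.

\begin{prop}\label{prop: Steer}
Let $\alpha\in\End_1(A)$, let $\cG\subseteq A$ be a finite set of contractions, let $\delta>0$, and let $n>4\pi/\delta$ be an integer. For every $Z\in\cU(H)$, there is a sequence $(\beta_k)$ in the closure of $[\alpha]$ such that $d_\cG(\alpha,\beta_k)<3\delta$ for all $k$, and $\beta_k^n(a)\to ZaZ^*$ strongly for all $a\in A$.
\end{prop}

\begin{proof}
Use Theorem~\ref{thm: Voiculescu} to find $R\in\cU(H)$ with $d_\cG(\Ad_R,\alpha)<\delta/2$. Borel functional calculus gives $Y\in\cU(H)$ with $Y^n=R^{-n}Z$ and $\|Y-1\|\leq\pi/n$. For $1\leq j\leq n$, set $R_j=R^jYR^{1-j}$. Then $\|R_j-R\|\leq\pi/n<\delta/4$, and so
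\[
d_\cG(\Ad_{R_j},\alpha)<\delta,\qquad\text{while}\qquad R_n\cdots R_2R_1=R^nY^n=Z.
\]
Consider the unitary $X=\sum_{j=1}^nR_j\otimes e_{j+1,j}\in\cB(H)\otimes\M_n$, with the indices of the matrix units read modulo $n$. It satisfies $(X^n)_{11}=Z$ and
\[
\|X(a\otimes1)-(\alpha(a)\otimes1)X\|=\max_j\|R_ja-\alpha(a)R_j\|<\delta,\qquad a\in\cG.
\]
By Lemma~\ref{lemma: Matrices}, the unitaries $V_k=\Phi_k(X)$ satisfy $V_k^n\to Z$ and, after discarding finitely many, $d_\cG(\Ad_{V_k},\alpha)<\delta$. Apply Lemma~\ref{lemma: Exact} to each $V_k$. Since taking $n$th powers is continuous on $\cU(H)$, the resulting unitaries $U_k$ can be chosen with $U_k^n\to Z$. Then $\beta_k=\Ad_{U_k}|_A$ satisfies $\beta_k^n(a)=U_k^naU_k^{-n}\to ZaZ^*$ strongly.
\end{proof}

\section{Generic values of entropy}\label{sect: Generic}

We now choose the target $Z$. The reduction to generators in the first step below is the multiplicative domain argument of \cite{Pisier96}.

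\begin{lemma}\label{lemma: Rank}
There exist $u\in\cU(A)$, $Z\in\cU(H)$ and $\eps>0$ such that $\rcp(\{u,v_k\},\eps)\to\infty$ for every sequence $(v_k)$ in $\cU(A)$ that converges strongly to $ZuZ^*$.
\end{lemma}

\begin{proof}
Represent $\Cs(\mathbb{F}_2)$ faithfully and unitally on $H$, with unitary generators $g_1,g_2$. We claim that there is $\eps>0$ such that
\begin{equation}\label{eq: Obstruction}
\max_{i=1,2}\|\varphi(x_i)-g_i\|>2\eps
\end{equation}
whenever $x_1,x_2$ are contractions in a finite-dimensional $\Cs$-algebra $F$ and $\varphi\colon F\to\cB(H)$ is cpc. Otherwise there are such data $F_k,x_{i,k},\varphi_k$ with $\|\varphi_k(x_{i,k})-g_i\|\to0$. Dilate the $x_{i,k}$ to unitaries in $F_k\otimes\M_2$, use the universal property of $\Cs(\mathbb{F}_2)$, and compress. This gives ucp maps $\psi_k\colon\Cs(\mathbb{F}_2)\to F_k$ with $\psi_k(g_i)=x_{i,k}$. The sequence $(\varphi_k\psi_k)$ induces a cpc map $\theta$ into $\ell^\infty(\cB(H))/c_0(\cB(H))$ that sends each $g_i$ to the constant sequence $g_i$. As this is a unitary, $g_i$ lies in the multiplicative domain of $\theta$. So $\theta$ is the embedding by constant sequences, contrary to Theorem~\ref{thm: Wassermann}. This proves the claim.

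Partition $\T$ into finitely many half-open arcs $I_j$ of length at most $\eps$, and choose nonzero functions $f_j\in C(\T)$ supported in $I_j$. Each $g_i$ has spectrum $\T$, so $f_j(g_i)\neq0$ and the spectral projections $1_{I_j}(g_i)$ have infinite rank. By Kaplansky's theorem, there is $u\in\cU(A)$ so close to $g_1$ in $\cU(H)$ that $f_j(u)\neq0$ for all $j$. These elements of $A$ are not compact, so the projections $1_{I_j}(u)$ have infinite rank too. Hence there are unitaries $W_i$ with $W_i1_{I_j}(u)W_i^*=1_{I_j}(g_i)$ for all $j$, and then $\|W_iuW_i^*-g_i\|\leq\eps$. Conjugating the representation of $\Cs(\mathbb{F}_2)$ by $W_1^*$ does not affect \eqref{eq: Obstruction}. Having done so, with $Z=W_1^*W_2$ we have
\begin{equation}\label{eq: Position}
\|u-g_1\|\leq\eps,\qquad\|ZuZ^*-g_2\|\leq\eps.
\end{equation}

Suppose now that $v_k\to ZuZ^*$ and that $\rcp(\{u,v_k\},\eps)$ is bounded along a subsequence. Up to isomorphism, there are only finitely many finite-dimensional $\Cs$-algebras of each rank. So along a further subsequence, the approximating maps $\psi_k\colon A\to F$ and $\varphi_k\colon F\to\cB(H)$ pass through a single $F$. By compactness, along a subnet $\psi_k(u)$ and $\psi_k(v_k)$ converge in norm to contractions $x_1$ and $x_2$, and $\varphi_k$ converges pointwise in the weak operator topology to a cpc map $\varphi$. The norm is lower semicontinuous in that topology, so
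\[
\|\varphi(x_1)-u\|\leq\eps,\qquad\|\varphi(x_2)-ZuZ^*\|\leq\eps.
\]
Together with \eqref{eq: Position}, this contradicts \eqref{eq: Obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: MainB}]
Take $u$, $Z$ and $\eps$ from Lemma~\ref{lemma: Rank}. For $N\in\N$, let $\cV_N$ be the interior in $\End_1(A)$ of the set
\[
\{\beta\mid\rcp(\{u,\beta^n(u)\},\eps/2)>e^{n^2}\text{ for some }n\geq N\}.
\]
The map $\beta\mapsto\beta^n(u)$ is norm continuous, and $\rcp(\{u,v'\},\eps/2)\geq\rcp(\{u,v\},\eps)$ when $\|v-v'\|\leq\eps/4$. Therefore $\beta\in\cV_N$ as soon as $\rcp(\{u,\beta^n(u)\},\eps)>e^{n^2}$ for some $n\geq N$.

We check that $\cV_N\cap\cS$ is dense in $\cS$. Let $\alpha\in\cS$, let $\cG\subseteq A$ be a finite set of contractions, and let $\delta>0$. Fix $n\geq N$ with $n>4\pi/\delta$, and let $(\beta_k)$ be given by Proposition~\ref{prop: Steer}. By Lemma~\ref{lemma: Rank}, $\rcp(\{u,\beta_k^n(u)\},\eps)\to\infty$ as $k\to\infty$, so $\beta_k\in\cV_N$ for large $k$. Thus the open set $\{\beta\in\cV_N\mid d_\cG(\alpha,\beta)<3\delta\}$ meets the closure of $[\alpha]$. It therefore meets $[\alpha]$, which is contained in $\cS$.

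Since $\cS$ is Polish, $\cS\cap\bigcap_N\cV_N$ is a dense $G_\delta$ subset of $\cS$. Each $\beta$ in it satisfies
\[
\h(\beta)\geq\limsup_{n\to\infty}\frac1{n+1}\log\rcp(\{u,\beta^n(u)\},\eps/2)=\infty,
\]
and then $\h_\nuc(\beta)=\h_\dr(\beta)=\infty$ by Lemma~\ref{lemma: Compare}.
\end{proof}

\begin{cor}\label{cor: JN}
Let $A$ be a simple, separable, unital, infinite-dimensional $\Cs$-algebra. Then $\h_\dr=\h_\nuc=\h=\infty$ on a dense $G_\delta$ subset of $\Aut(A)$. If $\partial_eT(A)$ is compact, then the same holds on a dense $G_\delta$ subset of
\[
\cS=\{\alpha\in\End_1(A)\mid\tau\circ\alpha\in\partial_eT(A)\text{ for all }\tau\in\partial_eT(A)\}.
\]
\end{cor}

\begin{proof}
Each map $\alpha\mapsto\tau\circ\alpha$ is continuous into $T(A)$, so $\cS$ is closed when $\partial_eT(A)$ is. Moreover, $\tau\circ\Ad_w\circ\alpha=\tau\circ\alpha$ for $w\in\cU(A)$. Both assertions now follow from Theorem~\ref{thm: MainB}.
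\end{proof}

\begin{rmk}
Theorem B of \cite{JN} is the special case in which $A$ has finite nuclear dimension, satisfies the UCT and has a unique state on $K_0$, and $\partial_eT(A)$ is a compact manifold (of dimension at least two, for automorphisms). Such an algebra is automatically infinite dimensional unless the manifold is a point. Matrix algebras, on which all entropies vanish, must be excluded there too, and the introduction of \cite{JN} accordingly takes the manifolds to be nontrivial.

The pseudometrics used on $\Aut(A)$ in \cite{JN} contain an additional term, which is bounded by $d_\cG(\alpha^{-1},\beta^{-1})$. They define the point-norm topology, because $\|\beta^{-1}(a)-\alpha^{-1}(a)\|=\|\alpha(b)-\beta(b)\|$ for $b=\alpha^{-1}(a)$.
\end{rmk}

\section{Open questions}\label{sect: Questions}
\renewcommand{\labelenumi}{(\arabic{enumi})}

Each of our two theorems leaves a natural question.
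\begin{enumerate}
\item For which endomorphisms does \eqref{eq: VP} hold? Is there another entropy for traces that makes it true in general? Asking for approximate multiplicativity on products of any fixed length does not help, as the proof of Theorem~\ref{thm: MainA} still applies.
\item The proof of Theorem~\ref{thm: MainB} produces large ranks only along a sequence of times, which is all that the definition of $\h$ requires. Kerr's result \cite{Kerr07} also covers the lower entropy, defined with $\liminf$ in place of $\limsup$. For which simple $\Cs$-algebras is the lower entropy generically infinite?
\end{enumerate}

\end{document}
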